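\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\subjclass[2020]{20B30}
\keywords{symmetric groups; conjugacy classes; normal coverings; invariable generation}

\begin{document}

\title[A short proof of the linear bounds]{A short proof of the linear bounds for normal
coverings and pairwise generation of alternating and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite non-cyclic group $G$, let $\gamma(G)$ be the normal covering number, and let
$\kappa(G)$ be the largest number of conjugacy classes such that elements from any two of
them always generate $G$. Bubboloni, Praeger and Spiga proved that
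$cn\leq\kappa(G)\leq\gamma(G)\leq 2n/3$, with $c>0$ absolute, when $G\neq\Sym(6)$ is
symmetric or alternating of degree $n$. We give a short proof, in which the linear lower
bound comes from a union bound, the pigeonhole principle and Marggraf's theorem. It
improves all four of their asymptotic constants and does not use the classification of the
finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite non-cyclic group. A set of proper subgroups whose conjugates cover $G$
is a \emph{basic set}, and the \emph{normal covering number} $\gamma(G)$ is the smallest
size of a basic set. Call a set of two or more conjugacy classes \emph{independent} if
$\langle\sigma,\tau\rangle=G$ whenever $\sigma$ and $\tau$ lie in different classes of the
set. Following Britnell and Mar\'oti~\cite{BM}, write $\kappa(G)$ for the largest size of an
independent set, with $\kappa(G)=0$ if there is none. Every class meets some member of a
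given basic set, while a proper subgroup meets at most one class of an independent set.
Hence
\begin{equation}\label{kappa-gamma}
\kappa(G)\leq\gamma(G).
\end{equation}

From now on $G$ is $\Sym(n)$ with $n\geq3$ or $\Alt(n)$ with $n\geq4$. Bubboloni and
Praeger~\cite{BP} bounded $\gamma(G)$ above by $2n/3$ and below by a constant multiple of
Euler's function $\varphi(n)$. The linear lower bound is the main result of Bubboloni,
Praeger and Spiga~\cite[Theorem~1.1]{BPS}. Our purpose is to give a simpler proof of their
theorem.

\begin{theorem}\label{main}
There is a constant $c>0$ such that, if $G=\Sym(n)$ with $n\geq3$ and $n\neq6$, or
$G=\Alt(n)$ with $n\geq4$, then
$$
cn\leq\kappa(G)\leq\gamma(G)\leq\frac23n.
$$
One may take $c=10^{-6}$.
\end{theorem}

For large degrees we obtain the following bounds. They imply the quantitative form of the
theorem given in~\cite[Theorem~1.3]{BPS}; see Remark~\ref{constants}.

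\begin{theorem}\label{explicit}
Let $n\geq2\cdot10^6$. Then
$$
\kappa(G)\geq
\begin{cases}
n/35&\text{if $G=\Sym(n)$ with $n$ even, or $G=\Alt(n)$ with $n$ odd,}\\
n/280&\text{if $G=\Sym(n)$ with $n$ odd, or $G=\Alt(n)$ with $n$ even.}
\end{cases}
$$
\end{theorem}

The proof in~\cite{BPS} rests on an asymptotic formula of Bubboloni, Luca and
Spiga~\cite{BLS} for the number of compositions of $n$ having one term coprime to the
others. It then counts, case by case, the cycle types with three or four cycles that occur
in imprimitive and in intransitive subgroups. Much better constants for $\gamma(G)$ were
later found by Bubboloni, Praeger and Spiga~\cite{BPS2}, in the first case of
Theorem~\ref{explicit}, and by Eberhard and Mellon~\cite{EM}, in both cases. Those two
papers use the list of primitive groups containing an element with at most four cycles,
which depends on the classification of the finite simple groups, and their lower bounds
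for $\gamma(G)$ do not bound $\kappa(G)$ from below. The proof given here needs neither the
asymptotic formula, nor the case-by-case counts, nor the classification.

\subsection{Partitions and permutations}

A $k$-\emph{partition} of $n$ is an unordered list $[x_1,\dots,x_k]$ of positive integers,
its \emph{terms}, with sum $n$. We call it \emph{pairwise coprime} if $k\geq2$ and
$\gcd(x_i,x_j)=1$ whenever $i\neq j$. Adapting a term from~\cite{BPS2}, a \emph{cluster} of
the partition is a sum of some, but not all, of its terms (at least one). If $b$ is a
cluster, then so is $n-b$.

The \emph{type} of $\sigma\in\Sym(n)$ is the partition formed by its cycle lengths, fixed
points included. Its clusters are exactly the sizes of the non-empty proper
$\sigma$-invariant subsets of $\{1,\dots,n\}$. A permutation with $k$ cycles has sign
$(-1)^{n-k}$. By an $x$-\emph{cycle} we mean a permutation of type $[x,1,\dots,1]$.

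\subsection{The idea of the proof}

As in~\cite{BPS}, we use permutations with three or four cycles, according to parity, and
exclude primitive subgroups by Marggraf's theorem. We change the argument in two places.

First, we ask for the cycle lengths to be \emph{pairwise} coprime. Such a permutation fixes
a block of every block system it preserves. So if two of them have no common cluster, this
one condition rules out intransitive and imprimitive subgroups alike.

Second, we let the short cycle lengths range over a box, and cut the box into diagonals.
Fixed congruences ensure that no two types on a diagonal have a common cluster. A union
bound shows that a positive proportion of the box is pairwise coprime, and we take the best
diagonal.

One-parameter families kept apart by congruences were used for linear groups
in~\cite[Section~3]{BM}, where the constituents have degrees $j$, $j+1$, $n-2j-1$ with
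$j\equiv1\pmod3$. Averaging over the diagonals is what supplies the coprimality needed
here. Pairwise coprime compositions are counted precisely in~\cite{BLS}, but the standard
union bound over primes is enough for us.

\section{A family of pairwise coprime partitions}\label{sec:partitions}

\begin{proposition}\label{family}
Let $k\in\{3,4\}$ and $n\geq2\cdot10^6$. There is a set $\mathfrak F$ of $k$-partitions of
$n$ such that
\begin{itemize}
\item[(i)] each member is pairwise coprime and has a term $x$ with $1<x<n/2$;
\item[(ii)] no two members have a common cluster;
\item[(iii)] $|\mathfrak F|\geq n/35$ if $k=3$, and $|\mathfrak F|\geq n/280$ if $k=4$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $q$ and $r_1,\dots,r_{k-1}$ from the following table.
$$
\begin{array}{c|c|c|c}
k&q&r_1,\dots,r_{k-1}&\text{non-empty subset sums of the }r_i\\ \hline
3&6&1,5&1,5,6\\
4&18&1,5,7&1,5,7,6,8,12,13
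\end{array}
$$
In each row the $r_i$ are coprime to $6$, and the subset sums are distinct modulo $q$. Let
$m$ be the largest integer coprime to $6$ with $2(k-1)qm\leq n$. Then $m>n/24-4$ if $k=3$,
and $m>n/108-4$ if $k=4$; in particular $m>18000$. For $a$ in the box
$A=\{0,\dots,m-1\}^{k-1}$ put
$$
x_i=r_i+qa_i\quad(1\leq i<k),\qquad x_k=n-(x_1+\dots+x_{k-1}),
$$
and let $\mathfrak p(a)=[x_1,\dots,x_k]$. For $i<k$, the term $x_i$ is coprime to $6$ and
less than $qm$. Consequently $x_k>n/2$ and $1<x_2<n/2$.

\smallskip
\emph{Many $\mathfrak p(a)$ are pairwise coprime.} A prime $p$ dividing $x_i$ and $x_j$,
where $i<j$, satisfies $5\leq p<qm$. Fix such a prime and a pair $i<j$. As $p\nmid q$, the
condition $p\mid x_i$ confines $a_i$ to one residue class modulo $p$. If $j<k$, then
$p\mid x_j$ does the same for $a_j$. If $j=k$, choose $\ell<k$ with $\ell\neq i$; once the
other coordinates are given, $p\mid x_k$ confines $a_\ell$ to one class. A class has at
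most $m/p+1$ members in $\{0,\dots,m-1\}$. So in either case $p$ divides both $x_i$ and
$x_j$ for a proportion at most $(1/p+1/m)^2$ of the box. Now
$$
\sum_{5\leq p<qm}\Bigl(\frac1p+\frac1m\Bigr)^2
\leq\sum_{\substack{d>1\\ \gcd(d,6)=1}}\frac1{d^2}+\frac{2\log(qm)+q}{m}<\frac1{10}.
$$
Indeed, the series equals $\frac34\cdot\frac89\cdot\frac{\pi^2}6-1<0.097$, and the term
after it is less than $0.003$ for $q\leq18$ and $m\geq18000$. Summing over the pairs $i<j$,
we see that $\mathfrak p(a)$ is pairwise coprime for a proportion at least
$\delta=1-\binom k2/10$ of the box.

\smallskip
\emph{Partitions on a diagonal have no common cluster.} Identify $A$ with
$(\mathbb Z/m\mathbb Z)^{k-1}$, and call the cosets of $\langle(1,\dots,1)\rangle$
\emph{diagonals}. Let $a$ and $a'$ lie on one diagonal, say $a_i'\equiv a_i+t\pmod m$ for
all $i$, and suppose that $\mathfrak p(a)$ and $\mathfrak p(a')$ have a common cluster $b$.
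Replacing $b$ by $n-b$ if necessary, assume $b\leq n/2$. Then $b$ involves the last term of
neither partition, so
$$
\sum_{i\in I}(r_i+qa_i)=\sum_{j\in J}(r_j+qa'_j)
$$
for some non-empty $I,J\subseteq\{1,\dots,k-1\}$. Reducing modulo $q$ gives $I=J$. Hence
$\sum_{i\in I}a_i=\sum_{i\in I}a_i'$, and so $|I|\,t\equiv0\pmod m$. Since $1\leq|I|\leq3$
and $\gcd(m,6)=1$, we get $t\equiv0\pmod m$, that is, $a=a'$.

\smallskip
The diagonals partition $A$ into sets of size $m$, so one of them contains at least
$\delta m$ points $a$ for which $\mathfrak p(a)$ is pairwise coprime. Let $\mathfrak F$
consist of the corresponding partitions. They are distinct, since they have no common
clusters, and (i) and (ii) hold. Finally, $\delta m>\frac7{10}(n/24-4)>n/35$ if $k=3$, and
$\delta m>\frac25(n/108-4)>n/280$ if $k=4$.
\end{proof}

\section{Imprimitive and primitive subgroups}\label{sec:groups}

We quote two classical results \cite[Theorems~13.3, 13.5 and~13.9]{WI}. The second is
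needed only for the degrees not covered by Theorem~\ref{explicit}.

\begin{theorem}\label{classical}
A primitive subgroup of $\Sym(n)$ contains $\Alt(n)$ if it contains either
\begin{itemize}
\item[(i)] {\rm(Marggraf)} an $x$-cycle with $1<x<n/2$; or
\item[(ii)] {\rm(Jordan)} a $p$-cycle with $p$ prime, and $p\leq3$ or $p\leq n-3$.
\end{itemize}
\end{theorem}

The next lemma is an easy case of the familiar description of the cycle types in
imprimitive groups; compare \cite[Section~4]{BPS} and \cite[Lemma~3.1]{EM}.

\begin{lemma}\label{block}
Suppose that $\sigma\in\Sym(n)$ has pairwise coprime type and preserves a partition of
$\{1,\dots,n\}$ into blocks of size $b>1$. Then $\sigma$ fixes some block setwise.
\end{lemma}

\begin{proof}
Suppose not. Then each block $B$ has a $\langle\sigma\rangle$-orbit of some length $d>1$,
and $d$ divides the length of every cycle of $\sigma$ that meets $B$. By coprimality, only
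one cycle meets $B$. Thus every cycle is a union of blocks, and $b$ divides all the cycle
lengths. This is a contradiction, as there are at least two cycles.
\end{proof}

\begin{lemma}\label{generate}
Let $\sigma,\tau\in\Sym(n)$ have pairwise coprime types with no common cluster, and suppose
that the type of $\sigma$ has a term $x$ with $1<x<n/2$. Then
$\langle\sigma,\tau\rangle\geq\Alt(n)$.
\end{lemma}

\begin{proof}
Put $H=\langle\sigma,\tau\rangle$. If $H$ were intransitive, the size of an orbit would be
a common cluster. If $H$ were imprimitive, with blocks of size $b$ where $1<b<n$, then
$\sigma$ and $\tau$ would each fix a block by Lemma~\ref{block}, and $b$ would be a common
cluster. So $H$ is primitive. Raising $\sigma$ to the product of its other cycle lengths
gives an $x$-cycle, and Theorem~\ref{classical}(i) applies.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

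\begin{proof}[Proof of Theorem~\ref{explicit}]
Let $k=3$ in the first case and $k=4$ in the second. Permutations with $k$ cycles are then
odd if $G=\Sym(n)$, and even if $G=\Alt(n)$. Take $\mathfrak F$ as in
Proposition~\ref{family}, and choose one conjugacy class of $G$ of each type in
$\mathfrak F$. By Lemma~\ref{generate}, elements from two different chosen classes generate
a group containing $\Alt(n)$, and by parity this group is $G$. Hence
$\kappa(G)\geq|\mathfrak F|$.
\end{proof}

It remains to deal with small degrees and with the upper bound. Both facts are known: see
\cite[Proposition~7.4]{GM} and \cite[Proposition~6.3]{BPS} for the first, and \cite{BP} for
the second. We include standard arguments for completeness.

\begin{proposition}\label{two}
If $G\neq\Sym(6)$, then $\kappa(G)\geq2$.
\end{proposition}

\begin{proof}
Let $n\geq8$. By Bertrand's postulate there is a prime $p$ with $n/2<p\leq n-3$. A
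transitive group containing a $p$-cycle is primitive, because $p$ does not divide
$|\Sym(b)\wr\Sym(n/b)|$ for any divisor $b$ of $n$ with $1<b<n$. It therefore contains
$\Alt(n)$, by Theorem~\ref{classical}(ii). An element of type $[p,n-p]$ has a $p$-cycle
among its powers. So two classes of the following types form an independent set:
$$
\begin{array}{ll}
[n]\text{ and }[p,n-p]&\text{in }\Sym(n),\\
{}[n]\text{ and }[p,1,\dots,1]&\text{in }\Alt(n),\ n\text{ odd},\\
{}[1,n-1]\text{ and }[p,n-p]&\text{in }\Alt(n),\ n\text{ even}.
\end{array}
$$
In each line the two types have no common cluster, and in the first they have opposite
signs.

If $n\in\{3,5,7\}$, transitive groups are primitive. By Theorem~\ref{classical}(ii), an
$n$-cycle generates $\Sym(n)$ with any transposition, and $\Alt(n)$ with any $3$-cycle. Any
two elements of orders $3$ and $4$ generate $\Sym(4)$, and any two of orders $2$ and $3$
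generate $\Alt(4)$. Finally, elements of types $[1,5]$ and $[2,4]$ generate a transitive
subgroup of $\Alt(6)$, whose order is divisible by $6$, $5$ and $4$, and hence by $60$. If
proper, it would have index $6$ and be isomorphic to $\Alt(5)$, which has no element of
order $4$.
\end{proof}

\begin{proposition}\label{upper}
We have $\gamma(G)\leq2n/3$.
\end{proposition}

\begin{proof}
For $1\leq b\leq n/2$, let $P_b<G$ be the setwise stabiliser of $\{1,\dots,b\}$. As $G$ is
transitive on $b$-subsets, the conjugates of $P_b$ cover all elements whose type has $b$ as
a cluster. So the $\lfloor n/2\rfloor$ subgroups $P_b$ account for everything but the
$n$-cycles. This settles $\Alt(n)$ for $n$ even. For $\Sym(n)$, adding the subgroup
generated by an $n$-cycle gives $\gamma(G)\leq\lfloor n/2\rfloor+1$, which is at most $2n/3$
unless $n=4$. For $\Sym(4)$, a Sylow $2$-subgroup and a Sylow $3$-subgroup form a basic
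set. In $\Alt(n)$ with $n$ odd, an element is an $n$-cycle or has at least three cycles.
The $P_b$ with $b\leq n/3$, together with a cyclic subgroup for each of the two classes of
$n$-cycles, then give $\gamma(G)\leq\lfloor n/3\rfloor+2\leq2n/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality $\kappa(G)\geq10^{-6}n$ follows from Theorem~\ref{explicit} if
$n\geq2\cdot10^6$, and from Proposition~\ref{two} otherwise. The other two inequalities
are~\eqref{kappa-gamma} and Proposition~\ref{upper}.
\end{proof}

\begin{remark}\label{constants}{\rm
The asymptotic lower bounds for $\kappa(G)/n$ in \cite[Theorem~1.3]{BPS} are $\alpha/12$
and $\alpha/18$ for the two families in the first case of Theorem~\ref{explicit}, and
$\beta/120$ and $\beta/150$ for those in the second, where
$$
\alpha=\prod_{p\text{ prime}}\Bigl(1-\frac2{p^2}\Bigr),\qquad
\beta=\prod_{p\text{ prime}}\Bigl(1-\frac{3p-2}{p^3}\Bigr).
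$$
All factors lie between $0$ and $1$. The primes up to $11$ give $\alpha<0.34$, and the
primes up to $5$ give $\beta<1/3$. Hence $\alpha/12<1/35$ and $\beta/120<1/280$, so
Theorem~\ref{explicit} improves each of the four bounds. We have not tried to optimise our
constants.}
\end{remark}

\end{document}
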